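# Flat connections with regular structure group: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriegl and Michor proved that a principal connection with regular structure group has parallel transport, and that its horizontal bundle integrates to a foliation if it is flat. They deduced that Maurer–Cartan forms and Lie algebra homomorphisms can be integrated. We prove these results in their original generality, starting from the definitions. The integrability step is reduced to evaluating one exterior derivative at one point. The adjoint representation, the structure equation, linear differential equations in the Lie algebra and the derivative of the evolution operator are not needed.

**Table of contents**

1. Introduction
2. Calculus and Lie groups
3. Horizontal curves
4. Parallel transport and horizontal foliations
5. Applications to Lie theory

## 1. Introduction

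Beyond Banach spaces there is no general Frobenius theorem, so the classical passage from Lie algebras to Lie groups needs a substitute. Omori, Maeda, Yoshioka and Kobayashi [10] found one in the notion of regularity. Milnor [8] gave it its present form: every smooth curve in the Lie algebra is the logarithmic derivative of a curve in the group, with smooth dependence.

Kriegl and Michor [4] showed, for manifolds and groups modelled on convenient vector spaces, that this assumption on curves suffices to integrate every flat principal connection. This is Theorem 6.2 of [4] and Theorem 4.3 below. We also prove the accompanying results on parallel transport, Maurer–Cartan forms and homomorphisms. These are 6.1, 7.2 and 7.3 in [4], and 4.2, 5.1 and 5.2 here.

Parallel transport along the rays of a chart gives a local section. The difficulty is to show that this section is horizontal in all directions. Three treatments of this step are known to us.

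- In [4], and again in [5], one differentiates the evolution operator and integrates by parts. The formula for the derivative is obtained from the regularity of the tangent group, viewed as a semidirect product. The recent account [7] still refers to this computation.
- In Milnor's setting the customary argument compares two solutions of a linear equation $y'=[X,y]+Y$ in the Lie algebra. Uniqueness for this equation is proved with the adjoint representation. For this theory see [8], [9, Section IV] and [1, Section 6.1].
- Magnot [6, Section 4], adapting a finite dimensional argument, writes the structure equation in the trivialization given by radial transport, where its bracket term vanishes. This is the closest to our proof. To reach Maurer–Cartan forms along this route one also computes the curvature of $\kappa^l-\operatorname{Ad}(g^{-1})\varphi$, as in [4] and [7].

Each route, as usually developed, depends on the theorem that the derivative of $\operatorname{Ad}$ is the Lie bracket. In infinite dimensions this requires a separate argument [4, 3.9].

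We use instead the following observation. A family of horizontal curves remains such a family if each curve is translated by its own group element. At any prescribed point, this freedom makes the transversal direction horizontal as well, and there the definition of flatness applies directly. This is Lemma 3.3. Since its only hypothesis is involutivity, the verification for Maurer–Cartan forms also shrinks to one line. The Lie bracket of the structure group does not occur in Sections 3 and 4, and the adjoint representation occurs in none of the proofs.

The simplification lies in this lemma and in what it makes unnecessary. The device is elementary and may well be known in finite dimensions; it is related to the mixed horizontal–vertical case in the proof of the structure equation in [3, Chapter II]. The remaining ideas are classical, and we use them as [4] does: radial transport, coverings by leaves, Cartan's method of finding a mapping through its graph (see [2]), and the deduction of 5.2 from 5.1. We quote only the calculus listed in 2.1 and elementary covering space theory.

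## 2. Calculus and Lie groups

**2.1. Calculus.** Manifolds are modelled on $c^\infty$-open subsets of convenient vector spaces, and tangent vectors are velocities of smooth curves. We use the following basic facts [5, Chapters I, VI, VII].

A mapping is smooth if and only if it takes smooth curves to smooth curves. Smooth mappings are continuous and obey the chain rule. For a convenient vector space $E$, smooth mappings $\mathbb R\times N\to E$ correspond to smooth mappings $N\to C^\infty(\mathbb R,E)$; this is the exponential law.

The exterior derivative of an $E$-valued 1-form $\theta$ on $N$ commutes with pullbacks, and for local vector fields it satisfies
$$d\theta(X,Y)=X\theta(Y)-Y\theta(X)-\theta([X,Y]).\tag{1}$$
Thus for smooth $k:\mathbb R^2\to N$ we have
$$d\theta(\partial_tk,\partial_sk)=\partial_t\,\theta(\partial_sk)-\partial_s\,\theta(\partial_tk).\tag{2}$$

Every $c^\infty$-open neighborhood $W$ of $0$ contains a star-shaped one, namely $\{x:[0,1]x\subset W\}$. Indeed, the preimage of this set under a smooth curve $c$ is open, because $\{(t,s):tc(s)\in W\}$ is open and $[0,1]$ is compact. So manifolds are locally connected by smooth curves, and a smooth mapping with zero derivative is locally constant.

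**2.2. Lie groups.** Let $G$ be a Lie group with unit $e$, left translations $\mu_g$, right translations $\mu^g$ and inversion $\nu$. The bracket on $\mathfrak g=T_eG$ is that of left invariant vector fields. The Maurer–Cartan forms are $\kappa^l_g=T\mu_{g^{-1}}$ and $\kappa^r_g=T\mu^{g^{-1}}$. The logarithmic derivatives of a smooth mapping $f$ into $G$ are $\delta^lf=f^*\kappa^l$ and $\delta^rf=f^*\kappa^r$.

Formula (1) for left invariant fields gives $d\kappa^l(\xi,\eta)=-[\kappa^l\xi,\kappa^l\eta]$. Differentiating $gg^{-1}=e$ gives $\nu^*\kappa^l=-\kappa^r$. Hence
$$d\kappa^r(\xi,\eta)=[\kappa^r\xi,\kappa^r\eta].\tag{3}$$

If $\delta^rf_1=\delta^rf_2$, then $f_2=f_1a$ with $a$ locally constant. To see this, put $a=f_1^{-1}f_2$. The product rule reads $Tf_2=T\mu^a\,Tf_1+T\mu_{f_1}Ta$, and the hypothesis says $Tf_2=T\mu^a\,Tf_1$. So $Ta=0$.

**2.3. Regular Lie groups.** The group $G$ is *regular* if for each $X\in C^\infty(\mathbb R,\mathfrak g)$ there is a smooth curve $g=\operatorname{Evol}(X)$ with
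$$g(0)=e,\qquad \kappa^r(g'(t))=X(t),$$
and if $\operatorname{evol}:X\mapsto g(1)$ is smooth. The curve $g$ is unique by 2.2, so $\operatorname{Evol}(X)(t)=\operatorname{evol}(\tau\mapsto tX(t\tau))$. By the exponential law, $\operatorname{Evol}(X(\cdot,y))(t)$ is therefore smooth in $(t,y)$ whenever $X:\mathbb R\times N\to\mathfrak g$ is smooth.

## 3. Horizontal curves

In this section $G$ need not be regular.

**3.1. Principal connections.** Let $p:P\to M$ be a smooth, locally trivial principal bundle with right action $(u,g)\mapsto u.g$. Two smooth mappings $h_1,h_2:N\to P$ with the same projection satisfy $h_2=h_1.g$ for a unique smooth $g:N\to G$. The fundamental vector field of $X\in\mathfrak g$ is denoted by $\zeta_X$.

A *principal connection* is a smooth fiber projection $\Phi$ of $TP$ onto the vertical bundle which commutes with the action. Its connection form $\omega\in\Omega^1(P;\mathfrak g)$ is defined by $\Phi(\xi)=\zeta_{\omega(\xi)}(u)$ for $\xi\in T_uP$. The horizontal bundle $\mathcal H=\ker\Phi=\ker\omega$ is $G$-invariant. We call a smooth mapping $h$ into $P$ *horizontal* if $h^*\omega=0$.

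Let $u$ and $a$ be smooth curves in $P$ and $G$ with $a(0)=e$. The chain rule gives $(u.a)'(0)=u'(0)+\zeta_{a'(0)}(u(0))$, so
$$\omega((u.a)'(0))=\omega(u'(0))+a'(0).\tag{4}$$

The connection is *flat* if its curvature $\Phi[X-\Phi X,Y-\Phi Y]$ vanishes, that is, if brackets of local horizontal vector fields are horizontal. Every horizontal vector extends to such a field: apply $\operatorname{Id}-\Phi$ to a field which is constant in a chart. So by (1), flatness means
$$d\omega(\xi,\eta)=0\qquad\text{for all }u\in P\text{ and }\xi,\eta\in\mathcal H_u.\tag{5}$$
The other usual definition, $d\omega+\frac12[\omega,\omega]_\wedge=0$, implies (5) at once. Our results therefore apply with either definition.

**3.2. Lemma.** *Let $u$ and $g$ be smooth curves in $P$ and $G$. Then $u.g$ is horizontal if and only if $\kappa^r(g')=-\omega(u')$. In particular, two horizontal mappings $N\to P$ with the same projection differ by a locally constant factor in $G$.*

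*Proof.* By invariance of $\mathcal H$, the curve $u.g$ is horizontal at $t_0$ if and only if $t\mapsto u(t).g(t)g(t_0)^{-1}$ is. By (4), the value of $\omega$ on the velocity of the latter curve at $t_0$ is $\omega(u'(t_0))+\kappa^r(g'(t_0))$. For the last assertion, apply this along smooth curves in $N$. ∎

**3.3. Lemma.** *Let the connection be flat, and let $h:\mathbb R^2\to P$ be smooth with $\omega(\partial_th)=0$. Then $\omega(\partial_sh)$ does not depend on $t$.*

*Proof.* After a shift in $s$, it suffices to show that $b(t):=\omega(\partial_sh(t,0))$ has derivative zero at each $t_0$. Choose a smooth curve $a$ in $G$ with $a(0)=e$ and $a'(0)=-b(t_0)$, and put
$$k(t,s):=h(t,s).a(s).$$
Invariance of $\mathcal H$ gives $\omega(\partial_tk)=0$ everywhere, and (4) gives $\omega(\partial_sk(t,0))=b(t)-b(t_0)$. So both partial derivatives of $k$ are horizontal at $(t_0,0)$. At this point (5) and (2) yield
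$$0=d\omega(\partial_tk,\partial_sk)=\partial_t\,\omega(\partial_sk)-\partial_s\,\omega(\partial_tk)=b'(t_0).\qquad∎$$

## 4. Parallel transport and horizontal foliations

In this section $p:P\to M$ is a principal bundle with regular structure group $G$, equipped with a principal connection.

**4.1. Lemma.** *For every smooth $k:\mathbb R\times N\to P$ there is a smooth $h:\mathbb R\times N\to P$ with $p\circ h=p\circ k$, $h(0,\cdot)=k(0,\cdot)$ and $\omega(\partial_th)=0$.*

*Proof.* By 2.3 and 3.2 we may take $h(t,y)=k(t,y).\operatorname{Evol}\bigl(-\omega(\partial_tk(\cdot,y))\bigr)(t)$. ∎

The next theorem is the global version of this lemma. It is not needed for 4.3 or for Section 5.

**4.2. Theorem.** *Every smooth curve $c:\mathbb R\to M$ has a unique horizontal lift $t\mapsto\operatorname{Pt}(c,t,u)$, defined on $\mathbb R$, with prescribed value $u\in P_{c(0)}$ at $0$. Moreover:*

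(a) *$\operatorname{Pt}(c,t,u.g)=\operatorname{Pt}(c,t,u).g$, and $\operatorname{Pt}(c,t,\cdot):P_{c(0)}\to P_{c(t)}$ is a diffeomorphism which preserves the fundamental vector fields.*

(b) *$\operatorname{Pt}(c,f(t),u)=\operatorname{Pt}(c\circ f,t,\operatorname{Pt}(c,f(0),u))$ for all smooth $f:\mathbb R\to\mathbb R$.*

(c) *$\operatorname{Pt}$ is smooth in $(c,t,u)$, where the smooth curves in $C^\infty(\mathbb R,M)$ are those given by smooth mappings $\mathbb R^2\to M$.*

*Proof.* Uniqueness follows from 3.2. We prove existence and (c) together. Let $c:\mathbb R^2\to M$ and $u:\mathbb R\to P$ be smooth with $p(u(s))=c(0,s)$, and fix $s_0$. Call an open interval $J$ *good* if, for some open $V\ni s_0$, the restriction of $c$ to $J\times V$ has a smooth lift $h$ with $\omega(\partial_th)=0$.

Every $t_0$ lies in a good interval. Indeed, $c$ maps an open rectangle $I\times V\ni(t_0,s_0)$ into the domain of a local section $\sigma$. Choose a smooth $\rho:\mathbb R\to I$ which is the identity near $t_0$, and apply 4.1 to $\sigma(c(\rho(t),s))$.

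The union of two overlapping good intervals is good. Indeed, by 3.2 the two lifts satisfy $h_1(t,s)=h_2(t,s).g(s)$ on their common domain, with $g$ smooth. So $h_1$ and $h_2.g$ fit together for $s\in V_1\cap V_2$.

By compactness every interval $(-n,n)$ is good, and one more factor $g(s)$ arranges $h(0,s)=u(s)$. Since $n$ and $s_0$ are arbitrary and lifts are unique, $\operatorname{Pt}(c(\cdot,s),t,u(s))$ exists and is smooth on $\mathbb R^2$. Substituting a smooth function $t=t(s)$ gives (c).

In each of the equations in (a) and (b), both sides are horizontal lifts of the same curve and agree at $t=0$. Finally, an equivariant mapping between fibers is a left translation in bundle charts. So it is a diffeomorphism and preserves the fields $\zeta_X$. ∎

**4.3. Theorem.** *If the connection is flat, then $\mathcal H$ is integrable and defines a foliation. More precisely, $M$ is covered by the domains $U$ of horizontal sections $\psi$. The bundle charts $(x,g)\mapsto\psi(x).g$ have locally constant transition functions, and their plaques $\psi(U).g$ are integral manifolds of $\mathcal H$.*

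*If $M$ is connected, then $p$ restricts to a covering of $M$ on every leaf, and any two leaves are isomorphic by a right translation.*

*Proof.* Identify a neighborhood of a given point with a star-shaped $c^\infty$-open set $U\ni0$, so small that there is a smooth section $\sigma:U\to P$. Let $\lambda:\mathbb R\to[0,1]$ be smooth with $\lambda(0)=0$ and $\lambda(1)=1$. Lemma 4.1, applied to $k(t,x)=\sigma(\lambda(t)x)$, gives a smooth $h:\mathbb R\times U\to P$ with
$$p(h(t,x))=\lambda(t)x,\qquad h(0,x)=\sigma(0),\qquad\omega(\partial_th)=0.$$
So $\psi:=h(1,\cdot)$ is a smooth section. For any smooth curve $x(s)$ in $U$, Lemma 3.3 gives
$$\omega\bigl(\partial_s\,h(1,x(s))\bigr)=\omega\bigl(\partial_s\,h(0,x(s))\bigr)=0.$$
Thus $\psi$ is horizontal, and so are its translates $\psi.g$. The tangent spaces of the plaques lie in $\mathcal H$ and are complementary to the vertical spaces, so they equal the fibers of $\mathcal H$. The transition functions are locally constant by 3.2.

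Consequently we may give $G$ the discrete topology in all these charts. In the resulting topology on $P$ the projection $p$ is a covering, and the connected components are the leaves. If $M$ is connected then, being locally path connected, it is covered by each component. The group $G$ acts by deck transformations and is transitive on each fiber, so it permutes the leaves transitively. ∎

## 5. Applications to Lie theory

Simply connected spaces are understood to be connected.

**5.1. Theorem.** *Let $G$ be a regular Lie group, let $M$ be a manifold, and let $U\subset M$ be open and simply connected.*

(a) *If $\varphi\in\Omega^1(M;\mathfrak g)$ satisfies $d\varphi(\xi,\eta)=[\varphi\xi,\varphi\eta]$, then $\varphi|U=\delta^rf$ for a smooth $f:U\to G$, unique up to a right translation.*

(b) *If instead $d\varphi(\xi,\eta)=-[\varphi\xi,\varphi\eta]$, then $\varphi|U=\delta^lf$ for a smooth $f:U\to G$, unique up to a left translation.*

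*Proof.* (a) On $M\times G\to M$ put
$$\Phi(\xi,\eta)=\bigl(0,\ \eta-T\mu^g\varphi(\xi)\bigr)\qquad\text{for }(\xi,\eta)\in T_xM\times T_gG.$$
This is a smooth projection onto the vertical bundle which commutes with right translations, so it is a principal connection. Its horizontal bundle is the kernel of $\theta=\kappa^r-\varphi$, where both forms are pulled back to the product. For local horizontal fields $X,Y$, formulas (1) and (3) give
$$-\theta([X,Y])=d\theta(X,Y)=[\kappa^rX,\kappa^rY]-[\varphi X,\varphi Y]=0.$$
So the connection is flat.

The covering constructed in 4.3 has a continuous section $(\operatorname{Id},f)$ over the simply connected, locally path connected set $U$. Locally this section is of the form $\psi.g$, so it is smooth and horizontal. Hence $0=(\operatorname{Id},f)^*\theta=\delta^rf-\varphi$. Uniqueness was shown in 2.2.

(b) Apply (a) to $-\varphi$ and use $\delta^l(\nu\circ f)=-\delta^rf$. ∎

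The covering also has a section over any simply connected, locally path connected subset $U$ which is not open. In that case $f$ is, near each point of $U$, the restriction of a smooth local solution on $M$.

**5.2. Theorem.** *Let $G$ be a simply connected Lie group and let $H$ be a regular Lie group. Every bounded Lie algebra homomorphism $f:\mathfrak g\to\mathfrak h$ equals $T_eF$ for exactly one smooth homomorphism $F:G\to H$.*

*Proof.* By (3), the form $\varphi=f\circ\kappa^r\in\Omega^1(G;\mathfrak h)$ satisfies
$$d\varphi(\xi,\eta)=f[\kappa^r\xi,\kappa^r\eta]=[\varphi\xi,\varphi\eta].$$
By 5.1 there is a unique smooth $F:G\to H$ with $\delta^rF=\varphi$ and $F(e)=e$. In particular $T_eF=f$. Since $\varphi$ is right invariant, $x\mapsto F(xg)F(g)^{-1}$ satisfies the same two conditions for each $g\in G$. So $F(xg)=F(x)F(g)$.

Conversely, let $F_1$ be a smooth homomorphism with $T_eF_1=f$. Differentiating $F_1\circ\mu^g=\mu^{F_1(g)}\circ F_1$ at $e$ gives $\delta^rF_1=\varphi$. Hence $F_1=F$. ∎
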